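\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}

\title{On the Uniqueness of Self-Dual Warped AdS$_3$ Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear solutions of topologically massive gravity which obey the
boundary conditions of the self-dual warped AdS$_3$ black holes. For $\nu>1$ we show,
without assuming any symmetry, that every solution agrees to all orders at infinity
with a diffeomorphic image of one of these black holes. The agreement is exact near
infinity if the metric is stationary, or axisymmetric, or analytic at the boundary.
It is enough that the subleading terms in the metric decay as $x^{-\delta}$ with
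$\delta>\frac12+\frac12{\rm Re}\sqrt{(15-11\nu^2)/(\nu^2+3)}$, and we construct
counterexamples which saturate this bound. The same method shows that the
Comp\`ere--Detournay boundary conditions, imposed uniformly along the fibre, exclude
the massive graviton to all orders at infinity in the nonlinear theory.
\end{abstract}

\newpage

\section{Introduction}

Adding a gravitational Chern--Simons term to three-dimensional Einstein gravity gives
topologically massive gravity (TMG) \cite{DJT},
\be
I=\frac{1}{16\pi G}\left[\int d^3x\sqrt{-g}\,(R+2/\ell^2)+\frac1\mu I_{CS}\right],
\qquad \nu\equiv\frac{\mu\ell}{3}>0\,.
\ee
The theory has one propagating degree of freedom. For $\nu>1$ it admits the spacelike
stretched AdS$_3$ vacuum, whose quotients include black holes with a conjectured
holographic description \cite{ALPSS,CD,BC}. Chen and Ning \cite{CN} studied the
quotients along the fibre, the self-dual warped black holes. They proposed boundary
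conditions under which the $U(1)$ isometry is enhanced to a Virasoro algebra, found
$c_L=\frac{4\nu\ell}{G(\nu^2+3)}$, and reproduced the entropy from the Cardy formula.
Their analysis does not determine which other solutions obey the same conditions.
Indeed, a footnote in \cite{CN} asks for a theorem that suitable asymptotic behavior
forces a solution of TMG to be locally warped AdS$_3$.

\vspace{3mm}

Several partial results are known. The closest one is due to Anninos, Esole and Guica
\cite{AEG}, who showed that the linearized massive gravitons of stretched AdS$_3$ decay
too slowly for the boundary conditions of \cite{CD}. Weaker conditions which admit the
graviton were given in \cite{HMT}, and solitons with slow decay were found numerically
in \cite{EGJ}. At the nonlinear level, the type D solutions were classified in
\cite{CPS}, and Birkhoff-like theorems assuming two commuting Killing vectors were
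obtained for chiral gravity \cite{MSS} and for null warped AdS$_3$ \cite{ACBDG}.
Dropping the symmetry is not a formality: chiral gravity does have non-Einstein
solutions with Brown--Henneaux asymptotics once it is dropped \cite{CBD}.

\vspace{3mm}

In this paper we answer the question of \cite{CN} in the nonlinear theory. We show
that for $\nu>1$ every solution obeying their boundary conditions is a diffeomorphic
image of a self-dual warped black hole, up to terms which vanish faster than any power
of the radius. Such terms cannot affect the asymptotic charges, so the black holes and
their images exhaust the phase space seen by the Virasoro algebra. The supplementary
boundary condition of \cite{CN} turns out to follow from the field equations. With one
Killing vector, either $\p_\tau$ or $\p_\phi$, or with a convergent expansion at
infinity, the remainder is absent. We also find the exact rate of fall-off at which
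the theorem fails.

\vspace{3mm}

Our motivation comes partly from the Kerr/CFT correspondence \cite{GHSS}, where it has
been argued that the extremal throat has no bulk dynamics \cite{AHMR,DRS}. In three
dimensions the corresponding statement can be derived directly. We work in a frame of
eigenvectors of the Ricci tensor, in which the deviation from warped AdS$_3$ is measured
by three curvature components. The field equations then improve any sufficiently fast
decay of these components by a fixed power, and the improvement can be iterated.

\vspace{3mm}

We should stress the limits of the result. The fall-off is assumed to hold for all
derivatives of the metric. For a smooth solution with neither a symmetry nor an
analyticity assumption, we do not exclude a remainder which vanishes to infinite order.

\vspace{3mm}

Section 2 reviews the black holes and rewrites TMG in the curvature frame. In section 3
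we state the boundary conditions and the results, and solve the equations at infinity.
In section 4 we reconstruct the metric and describe the phase space. Exact uniqueness
is proved in section 5, and the counterexamples are constructed in section 6. Section 7
contains some discussion.

\section{Self-dual warped black hole}

\subsection{Topologically massive gravity}

We set $\ell=1$ and write
\be
b=\sqrt{\nu^2+3}\,,\qquad a=\frac{2\nu}{b}\,,\qquad
\sigma_0=\nu^2-1=\frac{b^2}{3}(a^2-1)\,.
\ee
Unless stated otherwise $\nu>1$, so that $a>1$. In terms of $S_{ij}=R_{ij}+2g_{ij}$ the
field equations are
\be\label{EOM}
R=-6\,,\qquad \varepsilon_i{}^{kl}\nabla_kS_{lj}=-3\nu S_{ij}\,.
\ee
The tensor $S$ is traceless and divergence-free, and it determines the full curvature.

\subsection{Black hole solution}

The black holes of \cite{CN} are
\be\label{BH}
b^2ds^2=-(x-x_+)(x-x_-)\,d\tau^2+\frac{dx^2}{(x-x_+)(x-x_-)}
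+a^2\Big(\alpha\,d\phi+\big(x-\tfrac{x_++x_-}{2}\big)d\tau\Big)^2,
\ee
with $\phi\sim\phi+2\pi$ and $\alpha>0$. For any $x_\pm$ the exterior is a region of
$\cM_\alpha$, the quotient of global warped AdS$_3$ by the fibre translation through
$2\pi\alpha$. We call $\cM_\alpha$ the maximally extended black hole.

Near infinity we use the coframe and dual frame
\be
\eta^1=x\,d\tau,\quad \eta^2=\frac{dx}{x},\quad \eta^3=d\phi\,;\qquad
E_1=\frac1x\p_\tau,\quad E_2=x\p_x,\quad E_3=\p_\phi\,.
\ee
For $x_\pm=0$ the metric is $2\bar\theta^+\bar\theta^-+(\bar\theta^3)^2$, where
\be\label{model}
\bar\theta^\pm=\frac{\eta^2\mp\eta^1}{\sqrt2\,b}\,,\qquad
\bar\theta^3=\frac ab\,(\alpha\eta^3+\eta^1)\,.
\ee
With $\bar\varpi=-\eta^1$ these forms obey
\be\label{MC}
d\bar\theta^\pm\pm\bar\varpi\w\bar\theta^\pm=0\,,\qquad
d\bar\theta^3=2\nu\,\bar\theta^+\w\bar\theta^-,\qquad
d\bar\varpi=-b^2\,\bar\theta^+\w\bar\theta^-.
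\ee

\subsection{Curvature frame}

We now write (\ref{EOM}) in a null triad, in the spirit of \cite{HMP,AN}. Suppose that
$S$ has a unit spacelike eigenvector $e_3$. Complete it by null vectors $e_\pm$, so that
$g=2\theta^+\theta^-+(\theta^3)^2$. The one-forms $S^i=S^i{}_j\theta^j$ are
\be
S^+=\sigma\theta^++p\,\theta^-,\qquad S^-=\sigma\theta^-+q\,\theta^+,\qquad
S^3=-2\sigma\theta^3 .
\ee
Define the connection by $\nabla e_3=Ae_++Be_-$, $\nabla e_+=\Gamma e_+-Be_3$ and
$\nabla e_-=-\Gamma e_--Ae_3$. The curvature two-form is
$S^i\w\theta^j+\theta^i\w S^j-\theta^i\w\theta^j$, so the structure equations read
\be\label{str}
\begin{aligned}
d\theta^++\Gamma\w\theta^+&=-A\w\theta^3, &
dA+\Gamma\w A&=\big(p\,\theta^--(\sigma+1)\theta^+\big)\w\theta^3,\\
d\theta^--\Gamma\w\theta^-&=-B\w\theta^3, &
dB-\Gamma\w B&=\big(q\,\theta^+-(\sigma+1)\theta^-\big)\w\theta^3,\\
d\theta^3&=B\w\theta^++A\w\theta^-,\quad &
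d\Gamma-A\w B&=(2\sigma-1)\,\theta^+\w\theta^-.
\end{aligned}
\ee
Let $*\theta^3=\theta^+\w\theta^-$, $*\theta^+=\theta^3\w\theta^+$ and
$*\theta^-=\theta^-\w\theta^3$. With a suitable sign of $e_3$, equation (\ref{EOM}) says
that the covariant exterior derivative of $S^i$ is $\nabla S^i=3\nu*S^i$. Putting
$X=3\sigma A+pB$ and $Y=3\sigma B+qA$, we find from (\ref{str})
\be
\begin{aligned}
\nabla S^+&=d\sigma\w\theta^++(dp+2\Gamma p)\w\theta^--X\w\theta^3,\\
\nabla S^-&=d\sigma\w\theta^-+(dq-2\Gamma q)\w\theta^+-Y\w\theta^3,\\
\nabla S^3&=-2\,d\sigma\w\theta^3-X\w\theta^--Y\w\theta^+.
\end{aligned}
\ee
Denote the components of $d\sigma$, $dp+2\Gamma p$ and $dq-2\Gamma q$ by
$\sigma_i,p_i,q_i$. The field equations are then equivalent to
\be\label{XY}
\begin{aligned}
X&=(3\nu\sigma-\sigma_3)\theta^+-(3\nu p+p_3)\theta^-+2\sigma_-\theta^3,\qquad
&p_+&=\sigma_-\,,\\
Y&=(3\nu q-q_3)\theta^+-(3\nu\sigma+\sigma_3)\theta^-+2\sigma_+\theta^3,
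&q_-&=\sigma_+\,.
\end{aligned}
\ee

By (\ref{MC}), warped AdS$_3$ has $A=\nu\theta^+$, $B=-\nu\theta^-$,
$\Gamma=\bar\varpi+\nu\theta^3$, $\sigma=\sigma_0$ and $p=q=0$. We therefore introduce
\be
s=\sigma-\sigma_0,\quad u=(s,p,q),\quad U=A-\nu\theta^+,\quad V=B+\nu\theta^-,\quad
\varpi=\Gamma-\nu\theta^3 .
\ee
On a quantity of boost weight $n$ let $D=d+n\varpi$. The weights of $s,p,q$ are
$0,2,-2$, and $D_\mp$ changes the weight by $\pm1$. Equation (\ref{XY}) gives
\be\label{UV}
\begin{aligned}
3\sigma U+pV&=-D_3s\;\theta^+-(D_3+4\nu)p\;\theta^-+2D_-s\;\theta^3,\\
3\sigma V+qU&=-(D_3-4\nu)q\;\theta^+-D_3s\;\theta^-+2D_+s\;\theta^3 .
\end{aligned}
\ee
With $\Pi=V\w\theta^++U\w\theta^-$, the structure equations become
\be\label{str2}
\begin{aligned}
d\theta^++\varpi\w\theta^+&=-U\w\theta^3,\quad &
d\theta^3-2\nu\,\theta^+\w\theta^-&=\Pi\,,\\
d\theta^--\varpi\w\theta^-&=-V\w\theta^3, &
d\varpi+b^2\theta^+\w\theta^-&=2s\,\theta^+\w\theta^--2\nu\Pi+U\w V,
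\end{aligned}
\ee
together with
\be\label{dU}
\begin{aligned}
dU+\varpi\w U&=(2\nu U-s\,\theta^++p\,\theta^-)\w\theta^3,\\
dV-\varpi\w V&=(-2\nu V+q\,\theta^+-s\,\theta^-)\w\theta^3 .
\end{aligned}
\ee
All these equations are exact. Since $\sigma_0\neq0$, for small $u$ equation (\ref{UV})
determines $U$ and $V$, and they vanish if $u$ vanishes identically. In that case
(\ref{str2}) reduces to (\ref{MC}).

Let $\simeq$ denote equality up to terms at least quadratic in $u$ and its derivatives.
The $\theta^+\w\theta^3$ and $\theta^-\w\theta^3$ components of the first line of
(\ref{dU}) are
\[
D_+U_3-(D_3+2\nu)U_+\simeq-s\,,\qquad D_-U_3-(D_3+2\nu)U_-\simeq p\,,
\]
and the second line gives $D_+V_3-(D_3-2\nu)V_+\simeq q$. Substituting (\ref{UV}), we
obtain
\begin{align}
\big(2D_+D_-+D_3^2+2\nu D_3+3\sigma_0\big)s&\simeq0\,,\label{eqs}\\
\big(D_3^2+6\nu D_3+5\nu^2+3\big)p&\simeq-2D_-^2s\,,\label{eqp}\\
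\big(D_3^2-6\nu D_3+5\nu^2+3\big)q&\simeq-2D_+^2s\,.\label{eqq}
\end{align}
Thus $s$ obeys a wave equation, while $p$ and $q$ are tied to it by ordinary
differential equations along the fibre.

\section{Asymptotic behavior}

\subsection{Boundary conditions}

We write $f=O(x^{-\gamma})$ if $x^\gamma f$ is bounded at large $x$, locally uniformly
in $\tau$, and the same holds after applying any number of the derivatives $\p_\tau$,
$x\p_x$, $\p_\phi$. The symbol $O(x^{-\infty})$ means that this is true for every
$\gamma$. For tensors it refers to the components in the frame $\eta^i$. Note that
$E_1$ improves the decay by one power.

We consider smooth metrics on the region of large $x$, with $\phi\sim\phi+2\pi$, such that
\be\label{BCs}
b^2g=G_{ij}(\tau,\phi)\,\eta^i\eta^j+O(x^{-\delta})\,,\qquad
G_{11}>0\,,\quad G_{12}=0\,,\quad G_{22}=1\,.
\ee
Apart from $G$ being Lorentzian, the functions $G_{11},G_{13},G_{23},G_{33}$ are
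arbitrary. In \cite{CN} the deviations from (\ref{model}) are required to obey
\be\label{CNBC}
h_{\tau\tau},h_{\phi\phi}=O(1),\quad h_{\tau\phi}=O(x),\quad h_{x\phi}=O(1/x),\quad
h_{\tau x},h_{xx}=O(1/x^3)\,.
\ee
We read each entry in the usual way, as a leading coefficient plus terms smaller by one
power of $x$. Then (\ref{CNBC}) is contained in (\ref{BCs}) with $\delta=1$ and
$G_{11}=a^2-1$. The three-dimensional analogue of the Kerr/CFT conditions \cite{GHSS},
which let $G_{11}$ vary instead of $G_{13}$, is contained as well.

Define
\be\label{dstar}
\delta_*=\frac12+{\rm Re}\sqrt{\frac54-a^2}
=\frac12+\frac12\,{\rm Re}\sqrt{\frac{15-11\nu^2}{\nu^2+3}}\,.
\ee
For $\nu>1$ we have $\frac12\le\delta_*<1$. Our results are the following. In (A) and
(B), $\tau$ ranges over an arbitrary compact interval and $x$ is sufficiently large.

\begin{itemize}
\item[(A)] {\it Let $\nu>1$, and let $g$ be a solution of TMG obeying (\ref{BCs}) with
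$\delta>\delta_*$. Then $g=\tilde g+O(x^{-\infty})$, where $\tilde g$ is the pull-back of
the metric of $\cM_\alpha$, for some constant $\alpha>0$, by a local diffeomorphism
which takes the $\phi$ circle once around the fibre.}

\item[(B)] {\it One has $g=\tilde g$ if, in addition, $\p_\tau$ is a Killing vector, or
$\p_\phi$ is a Killing vector, or the components $g(E_i,E_j)$ are real analytic in
$(\tau,1/x,\phi)$ at $1/x=0$.}

\item[(C)] {\it For every $\nu>1$ there are stationary axisymmetric solutions obeying
(\ref{BCs}) with $\delta=\delta_*$ for which the conclusion of (A) is false.}
\end{itemize}

In proving (A) and (B) we may assume $\delta\le1$.

\subsection{Leading order}

We first show that the field equations fix $G$ up to a change of coordinates.
A rescaling $x\to f(\tau,\phi)\,x$ preserves (\ref{BCs}), and we use it to set
$G_{11}=a^2-1$. The frame $E_i$ has constant structure coefficients, so the frame
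components of (\ref{EOM}) are smooth functions of $g(E_i,E_j)$ and its
$E$-derivatives. As $x\to\infty$, the remainder in (\ref{BCs}) and all $E_1$
derivatives drop out. Hence for each fixed $\tau_0$ the metric
$b^{-2}G_{ij}(\tau_0,\phi)\eta^i\eta^j$ must itself solve TMG.

This metric has the orthonormal coframe
\be
\vartheta^0=Nd\phi\,,\qquad
\vartheta^1=\frac{\sqrt{a^2-1}\,\eta^1+\beta_1d\phi}{b}\,,\qquad
\vartheta^2=\frac{\eta^2+\beta_2d\phi}{b}\,,
\ee
where $\vartheta^0$ is timelike and $N>0$, $\beta_1$, $\beta_2$ depend on $\phi$ only.
With $v=\beta_1/2N$ and $w=\beta_2/N$,
\be
d\vartheta^0=d\vartheta^2=0\,,\qquad
d\vartheta^1=(b\vartheta^2-w\vartheta^0)\w\vartheta^1+2v\,\vartheta^0\w\vartheta^2 .
\ee
The connection forms are $\omega^1{}_0=v\vartheta^2-w\vartheta^1$,
$\omega^1{}_2=b\vartheta^1-v\vartheta^0$ and $\omega^0{}_2=v\vartheta^1$. Let a dot
denote $N^{-1}\p_\phi$. The equation $R=-6$ is
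\be\label{trace}
\dot w=v^2+w^2-\nu^2 ,
\ee
and after using it the components of $S$ are
\be
\begin{aligned}
S_{00}&=-v^2-\nu^2-2, & S_{11}&=-3v^2-1,\quad & S_{22}&=2v^2-\nu^2-1,\\
S_{01}&=2bv, & S_{02}&=bw, & S_{12}&=\dot v-2vw .
\end{aligned}
\ee
The field equations include $\nabla_1S_{2j}-\nabla_2S_{1j}=\pm3\nu S_{0j}$. Reversing
$\phi$ if necessary, we take the upper sign. For $j=0,1,2$ respectively this gives
\be\label{three}
\begin{gathered}
wS_{12}-v(5v^2+\nu^2+6)=-3\nu(v^2+\nu^2+2)\,,\\
w^2=(\nu-v)(\nu+7v)\,,\qquad 2S_{12}=-(v+3\nu)w\,.
\end{gathered}
\ee
Eliminating $S_{12}$ and $w^2$ from the first equation leaves
\be\label{cubic}
(\nu-v)(v^2-6\nu v+\nu^2+4)=0\,.
\ee
So $v$ is constant, and by (\ref{three}) $w$ is constant too. Then (\ref{trace}) gives
$w^2=\nu^2-v^2$, which together with (\ref{three}) implies $v(\nu-v)=0$. Since $v=0$
does not solve (\ref{cubic}), we conclude that $v=\nu$ and $w=0$. In other words,
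\be\label{lead}
G_{ij}\eta^i\eta^j=-(\eta^1)^2+(\eta^2)^2+a^2(\hat\alpha\,\eta^3+\eta^1)^2,
\qquad \hat\alpha(\tau,\phi)=\frac ba\sqrt{a^2-1}\,N>0\,.
\ee

Let $\alpha(\tau)$ be the average of $\hat\alpha$ over the circle, and take
$\alpha^{-1}\int_0^\phi\hat\alpha\,d\phi$ as the new angle. Because $d\tau=O(1/x)$, this
brings the metric to the form
\be\label{normal}
g=2\bar\theta^+\bar\theta^-+(\bar\theta^3)^2+O(x^{-\delta})\,,
\ee
with $\alpha=\alpha(\tau)$ in (\ref{model}). Both coordinate changes preserve each of
the three hypotheses in (B).

It follows that $S$ differs by $O(x^{-\delta})$ from its warped value, whose eigenvalues
are $\sigma_0,\sigma_0,-2\sigma_0$. The last one is simple, so the curvature frame
exists at large $x$. We fix its boost by $\bar\theta^+(e_+)=1$. The frame is then a
smooth function of the components of $g$ and $S$, and
\be\label{start}
\theta^i=\bar\theta^i+O(x^{-\delta})\,,\qquad
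\varpi=\bar\varpi+O(x^{-\delta})\,,\qquad u=O(x^{-\delta})\,.
\ee

\subsection{Higher orders}\label{higher}

Suppose that $u=O(x^{-\gamma})$ with $\gamma\ge\delta$. We will show that
$u=O(x^{-\gamma-\delta})$.

The quadratic terms in (\ref{eqs})--(\ref{eqq}) are $O(x^{-2\gamma})$. With an error
$O(x^{-\gamma-\delta})$ we may also replace the frame and the connection by their barred
values, and drop $E_1$. This amounts to
\be
e_\pm\to\frac{b}{\sqrt2}\Big(E_2\pm\frac{\p_\phi}{\alpha}\Big),\quad
e_3\to\frac{b}{a\alpha}\p_\phi\,,\quad
\varpi(e_\pm)\to\pm\frac{b}{\sqrt2}\,,\quad \varpi(e_3)\to0\,.
\ee
In the variables $t=\ln x$ and $y=a\alpha\phi/\sqrt{a^2-1}$, at fixed $\tau$, equation
(\ref{eqs}) becomes
\be\label{KG}
\big(\p_t^2+\p_t-\p_y^2+a^2-1\big)s=F\,,\qquad F=O(x^{-\gamma-\delta})\,.
\ee
The solutions $x^{-h}e^{ik\alpha\phi}$ of the homogeneous equation have
$h=\frac12\pm\sqrt{\frac54-a^2-(1-a^{-2})k^2}$, in agreement with the graviton weights
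found in \cite{AEG}.

Because $a>1$, equation (\ref{KG}) is hyperbolic, with $t$ playing the role of time. The
function $e^{t/2}s$ satisfies a Klein--Gordon equation with mass squared $-\beta^2$,
where $\beta^2=\frac54-a^2$. Its Riemann function is
$\frac12I_0(\beta\sqrt{r^2-z^2})$ for separations $|z|\le r$ in $(y,t)$, and it is
bounded by $\frac12e^{r|{\rm Re}\,\beta|}$. We express $s(t,y)$ through $F$ and the Cauchy
data at a later time $T$. The data contribute at most $CT^2e^{(\delta_*-\gamma)T}$,
which tends to zero since $\gamma>\delta_*$. Therefore
\be
s(t,y)=\frac12\int_0^\infty dr\,e^{r/2}\int_{-r}^rdz\,
I_0\big(\beta\sqrt{r^2-z^2}\big)\,F(t+r,y+z)\,,
\ee
and
\be
|s(t,y)|\le\int_0^\infty dr\,r\,e^{\delta_*r}\sup_{y'}|F(t+r,y')|\le Cx^{-\gamma-\delta}.
\ee
The same bound holds for the derivatives of $s$. Indeed $x\p_x$ and $\p_\phi$ commute
with the operator in (\ref{KG}), while $\p_\tau$ acting on $\alpha(\tau)$ produces terms
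with fewer $\tau$ derivatives of $s$, which are bounded by induction. Hence
$s=O(x^{-\gamma-\delta})$.

The right-hand sides of (\ref{eqp}) and (\ref{eqq}) are now $O(x^{-\gamma-\delta})$. On
the left we have ordinary differential operators in $\phi$ with $\phi$-independent
coefficients. Their characteristic roots are
\be\label{roots}
D_3=-3\nu\pm\sqrt{4\nu^2-3}\ \ \text{for } p\,,\qquad
D_3=3\nu\pm\sqrt{4\nu^2-3}\ \ \text{for } q\,.
\ee
These are real and nonzero. A bounded solution is therefore the convolution of the source
with an exponentially decaying kernel. The derivatives are treated as before, so
$p,q=O(x^{-\gamma-\delta})$.

Starting from (\ref{start}) and iterating, and then using (\ref{UV}), we arrive at
\be\label{flat}
u,\ U,\ V=O(x^{-\infty})\,.
\ee

\section{Phase space}

In this section we complete the proof of (A) and draw its consequences for the boundary
conditions (\ref{CNBC}).

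\subsection{Flat connection}\label{flatconn}

Locally warped geometries can be described by flat $SL(2,\mathbb R)\times U(1)$
connections, as in lower-spin gravity \cite{HR,ADR}. In our frame the connection is
\be\label{conn}
\cA=\frac12\begin{pmatrix}\varpi&\sqrt2\,b\,\theta^+\\ \sqrt2\,b\,\theta^-&-\varpi\end{pmatrix},
\qquad \zeta=\varpi+\frac ba\,\theta^3 .
\ee
The equations ${\cal F}\equiv d\cA+\cA\w\cA=0$ and $d\zeta=0$ are exactly (\ref{MC}). By
(\ref{str2}) and (\ref{flat}), both ${\cal F}$ and $d\zeta$ are $O(x^{-\infty})$.

We can remove these errors. Let $\chi$ be the one-form with $\chi(E_2)=0$ obtained by
integrating
\be
{\cal L}_{E_2}\chi+[\cA(E_2),\chi]=-\iota_{E_2}{\cal F}
\ee
inwards from infinity. This is a linear equation in $t$ with bounded coefficients, so
its fundamental solution grows at most as a power of $x$. The integral thus converges,
and $\chi=O(x^{-\infty})$. The curvature of $\tilde\cA=\cA+\chi$ obeys
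$\iota_{E_2}\tilde{\cal F}=0$, and the Bianchi identity reduces to
\be
{\cal L}_{E_2}\tilde{\cal F}+[\cA(E_2),\tilde{\cal F}]=0\,.
\ee
A nonzero solution of this equation cannot be $O(x^{-\infty})$, so $\tilde{\cal F}=0$.
In the same way $\zeta$ is corrected to a closed form $\tilde\zeta$. Through (\ref{conn}),
the pair $(\tilde\cA,\tilde\zeta)$ defines a coframe obeying (\ref{MC}) exactly, and
hence a solution $\tilde g=g+O(x^{-\infty})$. If $u=0$ there is no correction, and
$\tilde g=g$.

\subsection{Holonomy}

On the cover where $\phi$ is unwrapped, write $\tilde\cA=L^{-1}dL$ and
$\tilde\zeta=d\psi$, with $L$ in the universal cover of $SL(2,\mathbb R)$. Global warped
AdS$_3$ is the space of pairs $(L,\psi)$ modulo the boosts
$(L,\psi)\sim(L\,{\rm diag}(e^{c/2},e^{-c/2}),\psi+c)$, with the metric read off from
(\ref{conn}). Its fibre translations are the shifts of $\psi$. Thus $(L,\psi)$ is a local
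isometry from $\tilde g$ into warped AdS$_3$, and it remains to find its holonomy around
the $\phi$ circle.

From (\ref{start}),
\be\label{Aas}
\tilde\cA=T_1\eta^1+T_2\eta^2+O(x^{-\delta})\,,\qquad
\tilde\zeta=\alpha(\tau)\,d\phi+O(x^{-\delta})\,,
\ee
where
\be
T_1=\frac12\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\qquad
T_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad [T_1,T_2]=T_1\,.
\ee
The period of $\tilde\zeta$ does not depend on $\tau$ or $x$, so $\alpha$ is a constant
and the period is $2\pi\alpha$.

Next consider $H(\tau,x)=L(\tau,x,0)^{-1}L(\tau,x,2\pi)$. By (\ref{Aas}) we have
$H=1+O(x^{-\delta})$. Its traceless part $H_0$ satisfies $dH_0=[H_0,\tilde\cA]$ on the
slice $\phi=0$. Suppose that $H_0=O(x^{-\gamma})$ with $\gamma>0$. The $E_1$ component of
this equation gives $[H_0,T_1]=O(x^{-\gamma-\delta})$. The only traceless matrices
commuting with $T_1$ are its multiples, so $H_0=f\,T_1+O(x^{-\gamma-\delta})$. The $E_2$
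component now gives
\be
x\p_xf=f+O(x^{-\gamma-\delta})\,.
\ee
The homogeneous solution $f\propto x$ is excluded, and so $f=O(x^{-\gamma-\delta})$. By
iteration $H_0=O(x^{-\infty})$. Since $H_0$ solves a linear equation in $t$ with bounded
coefficients, it vanishes. Finally $H\to1$ at infinity, so $H=1$.

The holonomy is therefore the pure fibre translation $\psi\to\psi+2\pi\alpha$, and the
local isometry descends to a map into $\cM_\alpha$. This proves (A).

\subsection{Virasoro orbits}

We return to the conditions (\ref{CNBC}). No rescaling of $x$ is needed in this case, and
(\ref{lead}) shows that in the original coordinates
\be
G_{23}=0\,,\qquad G_{13}^2=a^2G_{33}\,.
\ee
The linearization of the second relation about (\ref{BH}) is
$2\alpha h^{[0]}_{\tau\phi}=h^{[0]}_{\phi\phi}$. This is the supplementary condition
imposed in \cite{CN} to make the charge of $\p_\tau$ finite. We see that it is a field
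equation.

The leading data thus consist of a positive function $\hat\alpha(\tau,\phi)$ whose
average $\alpha$ is conserved. Every such function occurs. To see this, choose
$\psi(\tau,\phi)$ with $\p_\phi\psi=\hat\alpha$, and substitute in (\ref{BH}) with
$x_\pm=0$
\be
\alpha\phi\to\psi\,,\quad x\to x+c\,,\quad
\tau\to\tau+\frac{\p_\tau c}{3(a^2-1)x^3}\,,\qquad c=-\frac{a^2\p_\tau\psi}{a^2-1}\,.
\ee
The shift of $x$ cancels the $O(x)$ term in $h_{\tau\tau}$, and the shift of $\tau$
cancels the $O(x^{-2})$ term in $h_{\tau x}$, so (\ref{CNBC}) holds. In particular
(\ref{CNBC}) also allows $\tau$-dependent reparametrizations of the circle, which are
not listed in \cite{CN}. They are removed by requiring $\p_\tau\hat\alpha=0$. The Virasoro
generators $\epsilon(\phi)\p_\phi$ then act on the one-form $\hat\alpha\,d\phi$ by
pull-back, and the only invariant of this action is the period. The leading data form
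one orbit ${\rm Diff}(S^1)/U(1)$ for each $\alpha>0$, that is, for each value of the
black hole entropy.

Surface charges are built from finitely many derivatives of the metric and its variation,
with vector fields growing at most as a power of $x$. The estimates above extend to smooth
families of solutions, by treating the parameter like $\tau$. The charges of $g$ and
$\tilde g$ therefore coincide, and every charge computation in this phase space reduces
to one on diffeomorphic images of the black holes.

\subsection{Non-compact fibre}

The boundary conditions of Comp\`ere and Detournay, equation (1.1) of \cite{CD}, take the
form (\ref{normal}) with $\delta=\alpha=1$ after the substitution $T=-a\phi/b$,
$\Phi=\tau/b^2$, $R=x$. Now $\tau$ is periodic and $\phi$ is not. Sections \ref{higher}
and \ref{flatconn} used only boundedness in $\phi$, and never periodicity. Hence
{\it any solution which obeys these conditions uniformly in $T$, together with its
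derivatives, is locally warped AdS$_3$ up to $O(x^{-\infty})$}. This is the nonlinear
counterpart of the result of \cite{AEG}. The exact graviton solution of \cite{HMT} is not
covered, because it depends exponentially on $T$. Its exponents are the roots
(\ref{roots}), which provides a check on (\ref{eqp}).

\section{Exact uniqueness}

We now prove (B), for which it suffices to show that $u=0$. If the metric is analytic at
$1/x=0$, then so is $u$, and (\ref{flat}) forces it to vanish.

For the other two cases we need a wave equation for all three components of $u$. Write
(\ref{EOM}) as $\nabla_iS_{jk}-\nabla_jS_{ik}=\pm3\nu\,\varepsilon_{ij}{}^lS_{lk}$, apply
$\nabla^i$, and commute derivatives using $\nabla^iS_{ik}=0$. The result expresses
$\nabla^2S$ as a polynomial in $S$. Expand this identity in the curvature frame.
Derivatives of $A$ and $B$ enter only through the commutator of $S$ with a generator
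mixing $e_3$ and $e_\pm$, and this commutator has only $\pm3$ components. The $33$, $--$
and $++$ components therefore give the covariant Laplacians of $s$, $p$ and $q$ as
polynomials in $u$, $Du$, $U$ and $V$. These polynomials vanish at the origin, since
warped AdS$_3$ is a solution. Using (\ref{UV}) and the boundedness of the connection and
its derivatives, we obtain
\be\label{wave}
|g^{ij}E_iE_ju|\le C\Big(|u|+\sum_i|E_iu|\Big)\,.
\ee

In the stationary case $E_1u=0$. We then set $W=E_3$ and integrate below over $\phi$. In
the axisymmetric case $E_3u=0$, and we set $W=E_1$ and integrate over $\tau$. The
principal part of (\ref{wave}) is $g^{22}E_2^2+2g^{2W}E_2W+g^{WW}W^2$, where at infinity
\be
g^{22}\to b^2,\qquad g^{2W}\to0\,,\qquad
g^{33}\to-\frac{b^2(a^2-1)}{a^2\alpha^2}\,,\qquad g^{11}\to-b^2 .
\ee
In both cases $g^{WW}<0$, and the reduced equation is hyperbolic with respect to
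$t=\ln x$. Consider the positive energy
\be
\cE(t)=\int\Big(g^{22}|E_2u|^2-g^{WW}|Wu|^2+|u|^2\Big)\,.
\ee
Fix a large $x_1=e^{t_1}$. In the stationary case the integral is over the circle. In the
axisymmetric case we take it over $|\tau-\tau_0|\le\epsilon+2(1/x_1-1/x)$. The ends of
this interval move outwards faster than the characteristics, so they contribute
non-negatively to $d\cE/dt$. Integration by parts and (\ref{wave}) give
$d\cE/dt\ge-C\cE$, and hence
\be
\cE(t_1)\le(x/x_1)^C\,\cE(t)\,,\qquad t>t_1\,.
\ee
The right-hand side tends to zero by (\ref{flat}). So $u=0$ near infinity, which proves (B).

\vspace{3mm}

Since $\cM_\alpha$ has four Killing vectors, (B) contains both a Birkhoff theorem and its
converse: near infinity, either symmetry implies all the others. In the stationary case
the conclusion also propagates inwards. Suppose that the coordinates extend to $x>x_0$,
and that the Killing vector $\p_\tau$ and the covector $dx$ are spacelike there, as they
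are in the exterior of (\ref{BH}). If $u=0$ for $x>x_1>x_0$, the eigenvalues of $S$ at
$x=x_1$ are still $\sigma_0,\sigma_0,-2\sigma_0$. The curvature frame and (\ref{wave})
thus extend slightly further. On $\tau$-independent functions the principal part is
Lorentzian in $(x,\phi)$, and the circle $x=x_1$ is not characteristic. Uniqueness for the
$1+1$ dimensional Cauchy problem gives $u=0$ on both sides of it. The solution is
therefore locally warped on the whole region $x>x_0$.

The remaining parameter of (\ref{BH}) is the conjugacy class of $\cA(\p_\tau)$, which is
nonzero and covariantly constant. On (\ref{BH}) one finds
$8\,{\rm tr}\,\cA(\p_\tau)^2=(x_+-x_-)^2$. Up to a rigid rotation, the hyperbolic and
parabolic classes give the non-extremal and extremal black holes, and the elliptic class
gives the global time of $\cM_\alpha$.

\section{Solutions with slower fall-off}

In this section we prove (C). Stationary axisymmetric solutions with non-analytic warped
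asymptotics were found numerically in \cite{EGJ}. Here we establish the existence of such
solutions near infinity, with the precise rate $\delta_*$.

We use (\ref{str}) and (\ref{XY}) again, but now take $e_3$ to be the radial direction.
Let $\theta^3=d\rho$, let $\theta^\pm$ be $\rho$-dependent combinations of $d\tau$ and
$d\phi$, and put
\be
\Gamma=0\,,\qquad A=K\theta^++k_1\theta^-,\qquad B=K\theta^-+k_2\theta^+ .
\ee
With a prime denoting $d/d\rho$, the equations reduce to $(\theta^+)'=A$, $(\theta^-)'=B$ and
\be
\begin{aligned}
K'&=1+\sigma-K^2-k_1k_2\,,\qquad & \sigma'&=-3K\sigma-\tfrac12(pk_2+qk_1)\,,\\
k_1'&=-2Kk_1-p\,, & p'&=-(K+3\nu)p-3\sigma k_1\,,\\
k_2'&=-2Kk_2-q\,, & q'&=-(K-3\nu)q-3\sigma k_2\,,
\end{aligned}
\ee
subject to
\be
C_1\equiv K^2-k_1k_2+2\sigma-1=0\,,\qquad C_2\equiv pk_2-qk_1-6\nu\sigma=0\,.
\ee
The constraints are preserved, since $C_1'=-2KC_1$ and $C_2'=-3KC_2$. Write
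$Z=pk_2+qk_1$ and $P=k_1k_2=K^2+2\sigma-1$. Where $P\neq0$ we get the closed system
\be\label{dyn}
\begin{gathered}
K'=2-\sigma-2K^2,\qquad \sigma'=-3K\sigma-\tfrac12Z\,,\\
Z'=-3KZ-18\nu^2\sigma-6\sigma P-\frac{Z^2-36\nu^2\sigma^2}{2P}\,,
\end{gathered}
\ee
and $k_1$ follows from $k_1'/k_1=-2\Xi$, with $\Xi=K+(Z+6\nu\sigma)/4P$.

Warped AdS$_3$ is the fixed point
\be
K=\frac b2\,,\quad \sigma=-\frac{\sigma_0}{2}\,,\quad Z=\frac{3b\sigma_0}{2}\,,
\qquad P=-\frac{3\sigma_0}{4}\,,\quad \Xi=\nu\,.
\ee
The Jacobian of (\ref{dyn}) at this point, in the variables $(K,\sigma,Z)$, is
\be
\begin{pmatrix}
-2b&-1&0\\[1mm]
\frac32\sigma_0&-\frac32b&-\frac12\\[1mm]
-\frac{15}{2}b\sigma_0&\ 6\nu^2-\frac32\sigma_0\ &\frac12b
\end{pmatrix}.
\ee
Its characteristic polynomial is $(\lambda+2b)(\lambda^2+b\lambda+3\sigma_0)$, so the
eigenvalues are $-2b$ and $-bh_\pm$, with $h_\pm=\frac12\pm\sqrt{\frac54-a^2}$. Take a
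real solution of the linearized system formed from the eigenvector for $-bh_+$. It decays
as $x^{-\delta_*}$, where $x=e^{b\rho}$. By the standard theory of hyperbolic fixed
points \cite{Hartman}, there is an exact solution of (\ref{dyn}) which differs from it by
terms of faster decay. The first two rows of the Jacobian show that the eigenvector has a
nonzero $\sigma$ component. Hence the eigenvalue $-2\sigma$ of $S$ differs from a constant
at order $x^{-\delta_*}$, and the conclusion of (A) fails.

It remains to check the boundary conditions. Choose $k_1<0$ and set
$\Theta^\pm=|k_1|^{\mp1/2}\theta^\pm$, so that $g=2\Theta^+\Theta^-+(\eta^2)^2/b^2$ and
\be
\begin{pmatrix}\Theta^+\\ \Theta^-\end{pmatrix}'
=\begin{pmatrix}K+\Xi&-1\\-P&K-\Xi\end{pmatrix}
\begin{pmatrix}\Theta^+\\ \Theta^-\end{pmatrix}.
\ee
Up to $O(x^{-\delta_*})$ the matrix is constant, with eigenvalues $b$ and $0$ and
corresponding eigenvectors $(1,\nu-\frac b2)$ and $(1,\nu+\frac b2)$. Since
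$0<\delta_*<1$, variation of constants gives a solution
\be
\Theta^+=\eta^1+\eta^3+O(x^{-\delta_*})\,,\qquad
\Theta^-=\Big(\nu-\frac b2\Big)\eta^1+\Big(\nu+\frac b2\Big)\eta^3+O(x^{-\delta_*})\,.
\ee
The metric obeys (\ref{BCs}) with $\delta=\delta_*$ and $G_{11}=b^2(2\nu-b)>0$. This
proves (C).

The construction also works for $0<\nu<1$, where $h_+>1$. It then gives solutions which
approach the squashed background faster than $1/x$ and are not locally warped. The
uniqueness found above is thus a feature of the stretched regime.

\section{Conclusions and discussions}

We have determined the asymptotic solution space of TMG with self-dual warped boundary
conditions. For $\nu>1$ it consists, to all orders in $1/x$, of diffeomorphic images of
the black holes of \cite{CN}. The equations fix the leading metric, remove the massive
graviton at every subleading order, and leave a single conserved holonomy $\alpha$.
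The threshold (\ref{dstar}) for these conclusions is optimal.

\vspace{3mm}

We have not recomputed the central charge. What the result adds to the Cardy counting of
\cite{CN} is that no other sector of the classical theory is visible to the asymptotic
charges. It also bears on the choice of vacuum left open there. Every orbit of leading
data has stabilizer $U(1)$, so no positive value of $\alpha$ is singled out by an
enhanced left-moving $SL(2,\mathbb R)$ symmetry.

\vspace{3mm}

The main open question is whether the $O(x^{-\infty})$ remainder in (A) always vanishes.
This is a unique continuation problem for (\ref{wave}) from a timelike boundary, and our
energy estimate solves it only after a symmetry reduction. It would also be interesting
to apply the curvature frame to new massive gravity, and to the near-extremal throats of
\cite{ACDM}, whose dilaton mode grows at infinity and lies outside (\ref{BCs}).

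\end{document}
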